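\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\ms}{\medskip}
\newcommand{\noi}{\noindent}
\newcommand{\q}{{\cal Q}}
\newcommand{\hh}{{\cal H}}
\newcommand{\dd}{{\cal D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\HHam}{\widehat{\mathrm{Ham}}}
\newcommand{\Cal}{\mathrm{Cal}}
\newcommand{\Aut}{\mathrm{Aut}}

\def\endproof{\hfill\vrule height4pt width6pt depth2pt}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}

\title{A Universal Obstruction to Quantizing with Positive Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that on every connected symplectic manifold, a projective
unitary representation of the Hamiltonian group is trivial as soon as
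one flow is implemented with energy bounded below. Neither
irreducibility nor any further continuity is assumed. Thermal
equilibrium states and representations in finite von Neumann algebras
are excluded as well. We apply this to Souriau's problem of finding a
quantum state on the full group of quantomorphisms. There is none for a
compact phase space, for $\R^{2n}$, or for a cotangent bundle, but there
is one for the punctured plane.
\end{abstract}


\section{Introduction}

\addtocounter{thm}{-1}

Let $(M,\omega)$ be a connected symplectic manifold of dimension
$2n\geq 2$. Dirac asked for operators $\q(f)$, one for each observable
$f$, whose commutators reproduce the Poisson bracket. Groenewold and Van
Hove showed that on $\R^{2n}$ this conflicts with the irreducibility of
position and momentum. For compact phase spaces, Gotay, Grabowski and
Grundling \cite{GGG}, extending work of Avez \cite{Av} and of Ginzburg
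and Montgomery \cite{GM}, proved:

\begin{thm}
\label{thm:old}
Let $\fb$ be a finite-dimensional basic algebra on a compact $M$. The
polynomial algebra $P(\fb)$ has only trivial finite-dimensional Lie
representations, and only trivial quantizations in which $\fb$ acts
irreducibly.
\end{thm}

The question behind these results is whether some obstruction is present
on \emph{every} phase space. Irreducibility does not provide one, since
$T^2$ and $T^*\R_+$ escape it; see the survey \cite{Go}. We therefore
replace irreducibility by another basic property of quantum systems,
that the energy be bounded below. It is well known that the
Kostant--Souriau prequantization of the harmonic oscillator lacks this
property. We show that the defect cannot be repaired, for any
Hamiltonian on any phase space.

Like Van Hove, we work with groups. Let $G(M)$ be the universal central
extension of the commutator subgroup of the compactly supported
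Hamiltonian diffeomorphisms, regarded as a group without topology. Every
projective representation of the Hamiltonian group, and every
representation of a central extension of it, gives a representation of
$G(M)$. An \emph{energy operator} is a self-adjoint generator for the
action of one nontrivial symplectic flow. (Precise definitions are in
\S2.) We prove:

\begin{thm}
\label{thm:pos}
A unitary representation of $G(M)$ which has a semibounded energy
operator is trivial.
\end{thm}

\noi There is no hypothesis on $M$, on the flow, or on the size of the
representation, and only that one flow is required to act continuously.
In terms of observables this reads:

\begin{cor}
\label{cor:pq}
Let $\q$ be an integrable full prequantization of $M$. If $\q(h)$ is
semibounded for one nonconstant complete $h$, then $\q(f)=0$ for every
compactly supported $f$ of integral zero.
\end{cor}

At positive temperature the energy operator is not semibounded, but the
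obstruction persists. It also persists when finite dimension is relaxed
to von Neumann's continuous dimension.

\begin{thm}
\label{thm:kms}
Let $\pi$ be a unitary representation of $G=G(M)$ with energy operator
$H$.
\begin{enumerate}
\item[{\rm (a)}] Suppose that in each state $\pi(g)\psi$, $g\in G$, the
operator $e^{-sH}$ has finite expectation for some $s=s(g)>0$. Then $G$
fixes $\psi$. In particular, $G$ fixes every KMS vector.
\item[{\rm (b)}] If $\pi(G)$ and the operators $e^{itH}$ generate a
finite von Neumann algebra, then $\pi$ is trivial.
\end{enumerate}
\end{thm}

The absence of continuity hypotheses lets us settle a problem of Souriau.
He proposed in \cite{So1,So2} to define quantization, without
polarizations, by means of \emph{quantum states}. These are positive
definite functions on the automorphism group $\Aut(L)$ of a prequantum
bundle which give commuting observables only their classical values.
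They need not be continuous. Examples are known on finite-dimensional
subgroups, but, as Ziegler points out \cite{Zi}, none was known on
$\Aut(L)$ itself.

\begin{thm}
\label{thm:sou}
In the representation generated by a quantum state of $\Aut(L)$, every
compactly supported observable acts as zero. No quantum state exists if
$M$ is compact, if $M$ covers a compact symplectic manifold (as
$\R^{2n}$ does), or if $M$ is a cotangent bundle.
\end{thm}

The last sentence cannot be extended to all $M$. In \S4 we use symplectic
rigidity to construct a quantum state for $\R^2\setminus\{0\}$.

The closest earlier result known to us is due to Janssens and Niestijl
\cite{JN}. They exclude \emph{smooth} projective representations of
(generalized) positive energy, including smooth KMS representations, for
the group of all compactly supported diffeomorphisms in dimension at
least two. Their argument rests on pairs of vector fields with
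$[[\xi,\eta],\eta]=0$ and $[\xi,\eta]\neq0$. Such pairs are not available
here: if $f$ has compact support and $\{\{h,f\},f\}=0$, then $h$ is an
affine function of time along the bounded orbits of $f$, so $\{h,f\}=0$.
We use instead the fact that a flow can be reversed locally by a
Hamiltonian diffeomorphism. We combine this with analytic continuation
in time, in the manner of Reeh--Schlieder and Borchers \cite{Bo}, and
with Banyaga's simplicity theorem.


\section{On Representations and Quantum States}

Call $f\in C^\infty(M)$ \emph{complete} if its Hamiltonian vector field
is. Let $\Ham(M)$ be the group of time-one maps of compactly supported
time-dependent Hamiltonians $F$, and $\Ham'(M)$ its commutator subgroup.
Put
\[
\Cal(F)=\int_0^1\!\!\int_M F_t\,\omega^n\,dt .
\]
Identify two Hamiltonians when they have the same value of $\Cal$ and
their isotopies are homotopic with fixed endpoints. The classes form a
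central extension $\HHam(M)$ of $\Ham(M)$, on which $\Cal$ is a
homomorphism. It is the universal cover of $\Ham(M)$ if $M$ is
noncompact, and the product of this cover with $\R$ if $M$ is compact.
We write $\exp f$ for the class of an autonomous Hamiltonian $f$.

We need the following theorem of Banyaga \cite{Ba1,Ba2}: \emph{the group
$\Ham'(M)$ is simple and nonabelian, and the kernel of $\Cal$ in
$\HHam(M)$ is perfect.} Thus $\ker\Cal$ is a perfect central extension of
$\Ham'(M)$. For compact $M$ one has $\Ham'(M)=\Ham(M)$.

Let $G=G(M)$ be the universal central extension of the abstract group
$\Ham'(M)$; see \cite[\S5]{Mi}. It is perfect. It has a unique
homomorphism over $\Ham'(M)$ to any other central extension, and this is
onto if the latter is perfect. In particular $G$ maps onto $\ker\Cal$.
By uniqueness, conjugation by a symplectomorphism $w$ lifts to an
automorphism $g\mapsto w\cdot g$ of $G$. This defines an action, and for
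$w\in\Ham'(M)$ it is conjugation by any lift $\tilde w\in G$.

\begin{prop}
\label{prop:g}
{\rm (a)} A normal subgroup of $G$ with nontrivial image in $\Ham'(M)$
is all of $G$.

{\rm (b)} If $b,c\in\Ham'(M)$ are supported in an open set on which the
symplectomorphism $w$ is the identity, then $w$ fixes the commutator
$[\tilde b,\tilde c]\in G$.
\end{prop}

\noi\emph{Proof.} In (a) the subgroup maps onto $\Ham'(M)$, by
simplicity. Together with the center it then generates $G$, so it
contains $[G,G]=G$. In (b), $w$ commutes with $b$ and $c$. Hence it
multiplies $\tilde b$ and $\tilde c$ by central elements, and these
cancel in the commutator. \endproof

\begin{defn}{\rm
A {\sl representation\/} of $G$ is any homomorphism $\pi$ into the
unitary group of a Hilbert space $\hh$. An {\sl energy operator\/} for
$\pi$ is a self-adjoint operator $H$ such that $U_t=e^{itH}$ satisfies
\[
U_t\,\pi(g)\,U_t^{-1}=\pi(\varphi_t\cdot g),\qquad g\in G,\ t\in\R,
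\]
where $\varphi_t$ is the flow of a complete symplectic vector field
which is not identically zero.}
\end{defn}

A projective representation of $\Ham(M)$ lifts uniquely to a
representation of $G$. If $U_t$ implements $\varphi_t$ projectively,
uniqueness shows that $H$ is an energy operator for the lift. The same
applies to representations of central extensions, such as those
attached to the Lie algebra cocycles classified in \cite{JV}. To say
that $\pi$ is trivial means that the original representation sees at
most the abelian group $\Ham(M)/\Ham'(M)$, which vanishes when $M$ is
compact.

A full prequantization is a representation $\q$ of the Poisson algebra
$C^\infty(M)$ with $\q(1)=I$, as in \cite{GGG}. We take the $\q(f)$ to
be symmetric, and use the same symbols for their closures. We call $\q$
\emph{integrable} if there is a unitary representation of $\HHam(M)$
which sends $\exp tf$ to $e^{it\q(f)}$ for compactly supported $f$, and
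on which $e^{it\q(h)}$ implements the flow of $h$ for each complete $h$.

A unit vector $\Omega$ with $H\Omega=0$ is a \emph{KMS vector} at inverse
temperature $\beta\in(0,\infty)$ if the following holds for all $x,y$ in
the span of $\pi(G)$. The function $t\mapsto\langle\Omega,xU_ty\Omega\rangle$
extends continuously to $0\leq\mathrm{Im}\,t\leq\beta$, holomorphically
in the interior, with value $\langle\Omega,yU_{-t}x\Omega\rangle$ at
$t+i\beta$. Thermal equilibrium states are described by such vectors
\cite[\S5.3]{BR}. Our inner products are antilinear in the first
variable.

\ms

For the last definition let $L$ be a prequantum circle bundle over $M$,
and $\Aut(L)$ its group of connection-preserving automorphisms. Each
complete $f$ generates a one-parameter subgroup of $\Aut(L)$, also
denoted $\exp tf$. The constant $1$ generates the circle action, and the
flows of Poisson commuting functions commute.

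\begin{defn}[Souriau]{\rm
A {\sl quantum state\/} is a positive definite function $m$ on $\Aut(L)$
with $m(e)=1$ such that
\begin{equation}
\label{eq:sou}
\Big|\sum_j c_j\,m(\exp f_j)\Big|\leq
\sup_{x\in M}\Big|\sum_j c_j\,e^{if_j(x)}\Big|
\end{equation}
for all finite families of complex numbers $c_j$ and of complete,
mutually commuting functions $f_j$.}
\end{defn}

\noi The representation generated by $m$ is the unitary representation
$\Pi$ with a cyclic vector $\Omega$ such that
$m(\gamma)=\langle\Omega,\Pi(\gamma)\Omega\rangle$.


\section{Proofs}

Theorems \ref{thm:pos} and \ref{thm:kms} both come from one criterion.
Given an energy operator $H$, let
\[
\dd=\bigcup_{s>0}\mathrm{dom}\,e^{-sH}.
\]
This is the space of vectors for which large negative energies are
exponentially improbable.

\begin{prop}
\label{prop:key}
If $\dd\cap\pi(g)\dd$ is dense for every $g\in G$, then $\pi$ is trivial.
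\end{prop}

\noi\emph{Proof.} We construct a family of diffeomorphisms which is the
identity on a small ball for small times, but not for all times. Then we
show that $\pi$ cannot detect the difference.

Near a point where the generator of $\varphi_t$ is nonzero, choose
Darboux coordinates $z$ on a ball $|z|<3r$ in which this generator is a
constant unit vector $e$. Take a function of $|z|^2$ which has integral
zero, has compact support in $|z|<r$, and is a suitable multiple of
$|z|^2$ on $|z|<r/2$. Its time-one map $k$ lies in $\Ham'(M)$, and
\[
k(z)=-z\quad\mbox{for }|z|<r/2 .
\]
Set
\[
w_t=(k\,\varphi_t\,k^{-1})\,\varphi_t .
\]
If $|z|<r/8$ and $|t|<r/8$, the four factors act by
\[
z\mapsto z+te\mapsto -z-te\mapsto -z\mapsto z,
\]
so $w_t(z)=z$. On the other hand $re$ and $2re$ lie outside the support
of $k$, so that $w_r(0)=2re\neq0$. Fix a ball $B$ about $0$, contained in
$|z|<r/8$, with $w_r(B)\cap B=\emptyset$. Choose noncommuting
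$b,c\in\Ham'(B)$ and put $a=[\tilde b,\tilde c]\in G$. By Proposition
\ref{prop:g}(b),
\begin{equation}
\label{eq:small}
w_t\cdot a=a\qquad\mbox{for }|t|<r/8 .
\end{equation}

Let $R=\pi(\tilde k)$, $A=\pi(a)$ and
\[
W_t=R\,U_t\,R^{-1}\,U_t .
\]
Then $W_tAW_t^{-1}=\pi(w_t\cdot a)$ for all $t$. The point is that
\emph{both} time evolutions in $W_t$ run forward. Take
\[
y\in\dd\cap A^{-1}\dd,\qquad x\in R\,(\dd\cap R^{-1}AR\,\dd).
\]
By hypothesis each of these spaces is dense. The four vectors $y$, $Ay$,
$R^{-1}x$ and $R^{-1}A^{-1}x$ belong to $\mathrm{dom}\,e^{-sH}$ for a
common $s>0$. Now consider
\begin{align*}
F(t)&=\langle x,(W_tA-AW_t)y\rangle\\
&=\langle U_{-t}R^{-1}x,\;R^{-1}U_tAy\rangle
-\langle U_{-t}R^{-1}A^{-1}x,\;R^{-1}U_ty\rangle .
\end{align*}
For $v\in\mathrm{dom}\,e^{-sH}$, the maps $t\mapsto e^{itH}v$ and
$t\mapsto e^{-i\bar tH}v$ are continuous on the strip
$0\leq\mathrm{Im}\,t\leq s$. In the interior the first is holomorphic
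and the second antiholomorphic. So $F$ extends continuously to the
strip, and holomorphically to its interior. By (\ref{eq:small}) it
vanishes on a real interval, hence everywhere by Schwarz reflection.

As $x$ and $y$ range over dense sets, $W_r$ commutes with $A$. Therefore
$(w_r\cdot a)\,a^{-1}\in\ker\pi$. The image of this element in
$\Ham'(M)$ is a product of two nontrivial diffeomorphisms supported in
the disjoint sets $w_r(B)$ and $B$, and so is not the identity.
Proposition \ref{prop:g}(a) gives $\ker\pi=G$. \endproof

\ms

\emph{Proof of Theorem \ref{thm:pos}.} If $H$ is bounded below, then
$\dd=\hh$. If it is bounded above, reverse the flow and use $-H$.
\endproof

\ms

In Corollary \ref{cor:pq}, the map $G\to\ker\Cal$ gives a representation
of $G$ with energy operator $\q(h)$. It is trivial by Theorem
\ref{thm:pos}. Since this map is onto, $e^{it\q(f)}=I$ whenever $f$ has
compact support and integral zero.

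\ms

\emph{Proof of Theorem \ref{thm:kms}.} (a) Let $\dd_0$ be the space of
all $\psi$ with $\pi(G)\psi\subset\dd$; these are exactly the vectors in
the statement. It is invariant under $\pi(G)$. It is also invariant
under $U_t$, because $\pi(g)U_t=U_t\pi(\varphi_{-t}\cdot g)$ and
$U_t\dd=\dd$. So the closure of $\dd_0$ carries a subrepresentation with
an energy operator. Proposition \ref{prop:key} applies to it, since
$\dd_0\subset\dd\cap\pi(g)\dd$ for all $g$.

If $\Omega$ is a KMS vector and $\mu$ is the spectral measure of $H$ in
the state $\pi(g)\Omega$, the KMS condition with $y=x^*=\pi(g)$ gives the
usual detailed balance relation $\int e^{-\beta E}\,d\mu(E)=1$; cf.\
\cite[\S5.3]{BR}. Thus $\Omega\in\dd_0$.

(b) Let $P_j$ be the spectral projection of $H$ for $[-j,j]$, and
$P_j'=P_j\wedge\pi(g)P_j\pi(g)^{-1}$. These increase with $j$ and belong
to the given algebra. For each normal tracial state $\tau$,
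\[
\tau(I-P_j')\leq2\,\tau(I-P_j)\longrightarrow0 .
\]
In a finite algebra no nonzero projection is annihilated by all such
states, so $P_j'\to I$ strongly. The range of $P_j'$ lies in
$\dd\cap\pi(g)\dd$, and Proposition \ref{prop:key} applies. \endproof

\ms

We turn to quantum states. Fix one, and let $(\Pi,\Omega)$ be the
representation it generates. We first recall Souriau's spectral
interpretation of (\ref{eq:sou}), with its proof in the case we need.

\begin{prop}
\label{prop:spec}
For each bounded complete $f$ there is a bounded self-adjoint operator
$\q(f)$ with $\Pi(\exp tf)=e^{it\q(f)}$. If $f_1,\dots,f_l$ are bounded,
complete and commuting, then $\q$ is linear on their span, the $\q(f_j)$
commute, and their joint spectrum lies in the closure $K$ of
$(f_1,\dots,f_l)(M)$.
\end{prop}

\noi\emph{Proof.} Conjugation in $\Aut(L)$ replaces a commuting family by
its composite with a symplectomorphism. This does not change the right
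side of (\ref{eq:sou}). So (\ref{eq:sou}) holds for the state defined by
each vector $\psi=\Pi(\gamma)\Omega$. It says that
\[
e^{it\cdot y}\longmapsto
\Big\langle\psi,\Pi\Big(\exp\sum_j t_jf_j\Big)\psi\Big\rangle,
\qquad t\in\R^l,
\]
extends to a unital functional of norm one on the trigonometric
polynomials in $y\in K$. These are dense in $C(K)$, so the functional is
a probability measure on $K$. Hence the representation
$t\mapsto\Pi(\exp\sum t_jf_j)$ of $\R^l$ is continuous at $\psi$, and
the spectral measure of $\psi$ is carried by $K$. The vectors $\psi$ span
a dense subspace, and all the assertions follow. \endproof

\ms

In particular $\q(1)=I$.

\ms

\emph{Proof of Theorem \ref{thm:sou}.} All parts follow from one claim.

\ms

\noi\emph{Claim.} Let $M_0\subset M$ be open, not necessarily connected,
and let $\rho:M_0\to N$ be a symplectic covering of a connected
symplectic manifold. Assume that preimages of compact sets are closed in
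$M$. For $F\in C^\infty_c(N)$ let $\rho^*F$ be the pullback, extended by
zero. Then $\q(\rho^*F)=0$.

\ms

The functions $\rho^*F$ are smooth, bounded and complete. Pulling back
Hamiltonians and lifting their flows to $L$ defines a homomorphism
$\HHam(N)\to\Aut(L)$. Composing with $\Pi$ and with $G(N)\to\ker\Cal$, we
obtain a representation of $G(N)$. For nonconstant $F$, the bounded
operator $\q(\rho^*F)$ is an energy operator for it. By Theorem
\ref{thm:pos}, $\ker\Cal\subset\HHam(N)$ acts trivially. Consequently
\[
\q(\rho^*F)=\Big(\int_NF\,\omega^n\Big)\,T
\]
for a single bounded self-adjoint operator $T$. Take $F_1,F_2$ with
disjoint supports and integral $1$. They commute, and their joint range
lies in $\{y_1y_2=0\}$. Proposition \ref{prop:spec} gives
$T^2=\q(\rho^*F_1)\q(\rho^*F_2)=0$. So $T=0$, which proves the claim.

Taking $M_0=N=M$ gives the first assertion of the theorem. If $M$ is
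compact, or covers a compact $N$, take $M_0=M$ and $F=1$. Then
$I=\q(1)=0$, which is absurd.

Finally let $M=T^*Y$, with $\dim Y=n$. Using a triangulation, choose a
locally finite cover of $Y$ by sets diffeomorphic to $\R^n$ which falls
into $n+1$ families, the members of each family being disjoint. Let
$1=f_0+\dots+f_n$, where the support of $f_j\in C^\infty(Y)$ lies in the
union of the $j$th family and meets each member in a compact set. We
regard the $f_j$ as commuting functions on $M$.

Fix $j$. Identify each member $V$ of the $j$th family with $\R^n$ in such
a way that $V\cap\mathrm{supp}f_j$ lies in the unit ball. Let $M_0$ be
the union of the $T^*V$. Reducing the momenta modulo $\Z^n$ gives a
symplectic covering
\[
\rho:M_0\to N=\R^n\times(\R^n/\Z^n).
\]
It satisfies the hypothesis of the claim by local finiteness. Let
$F\in C^\infty_c(N)$ depend on the first factor only and equal $1$ over
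the unit ball. Then $\rho^*F$ commutes with $f_j$, and their joint range
lies in $\{y_1=1\}\cup\{y_2=0\}$. Since $\q(\rho^*F)=0$, Proposition
\ref{prop:spec} forces $\q(f_j)=0$. Summing over $j$ we again get $I=0$.
\endproof


\section{Discussion}

Theorem \ref{thm:sou} leaves room only for quantum states concentrated
at infinity. Such states do occur. Let
\[
M=\R^2\setminus\{0\}=\{(\theta,p)\mid\theta\in\R/\Z,\ p>0\},
\qquad\omega=dp\wedge d\theta,
\]
where $p$ is the area enclosed by a circle about the origin. Let $L$ be
the restriction of the standard prequantum bundle of $\R^2$. It is
trivial, and the lifted flow of a Hamiltonian $F$ multiplies the fiber
by $e^{i\sigma}$, where $\sigma=\int(F\,dt-p\,d\theta)$ is the action of
the trajectory.

\begin{thm}
\label{thm:ex}
For the punctured plane, $\Aut(L)$ has a quantum state.
\end{thm}

We shall obtain a character as a limit of quasimorphisms whose defects
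tend to zero, an idea used for other purposes in \cite{CG}. Varying the
sphere in which a planar domain is embedded goes back to \cite{BEP}.

The input is the Calabi quasimorphism of Entov and Polterovich
\cite{EP}; see also \cite[Chap.~5]{PR}. Let $\Sigma$ be a round sphere of
area $\alpha$. Subtracting their quasimorphism from $\Cal$ and dividing
by $\alpha$ gives a function $\nu:\HHam(\Sigma)\to\R$ with the following
properties.

\begin{enumerate}
\item[(N1)] $|\nu(\gamma\gamma')-\nu(\gamma)-\nu(\gamma')|\leq D\alpha$
for a universal constant $D$. Moreover $\nu$ is homogeneous, and hence
additive on commuting elements.
\item[(N2)] $\nu(\gamma)=0$ if $\gamma$ is generated by a Hamiltonian
supported in an open hemisphere.
\item[(N3)] $\nu(\gamma)-\Cal(\gamma)/\alpha$ depends only on the
time-one map of $\gamma$.
\item[(N4)] The median quasi-state $\zeta(f)=\nu(\exp f)$ satisfies
$|\zeta(f)|\leq\max|f|$ and $\zeta(u\circ f)=u(\zeta(f))$ for smooth
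$u:\R\to\R$.
\end{enumerate}

\noi By (N1) and (N2), $\nu(\gamma)=0$ whenever $\gamma$ is generated by
a Hamiltonian supported off the equator. We need a variant of this.

\begin{prop}
\label{prop:eq}
Let $\gamma\in\HHam(\Sigma)$ be generated by $F$, and suppose that its
time-one map is the identity near the equator. Cap the trajectory of a
point of the equator by a disc $\Delta$. Let
$\sigma=\int F\,dt-\int_\Delta\omega$ be its action and $\mu$ its Maslov
index. Then $|\nu(\gamma)-\sigma|\leq C\alpha|\mu|$ for a universal
constant $C$.
\end{prop}

\noi\emph{Proof.} The compactly supported symplectomorphism group of an
open disc is connected, by the theorems of Smale and Moser. So $\gamma$
has the same time-one map as some $\gamma'$ generated by a Hamiltonian
supported off the equator, and $\nu(\gamma')=0$. The loop
$\lambda=\gamma\gamma'^{-1}$ has action $\sigma$ and index $\mu$ at the
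given point, and $\nu(\gamma)=\Cal(\lambda)/\alpha$ by (N3). Thus
$\sigma-\nu(\gamma)$ is the action of $\lambda$ for its Hamiltonian of
mean zero. This differs from a universal multiple of $\alpha\mu$ by the
value on $\lambda$ of the mixed action--Maslov homomorphism
$\pi_1(\Ham(\Sigma))\to\R$ of \cite{Po}. That homomorphism vanishes,
since $\pi_1(\Ham(\Sigma))=\Z/2\Z$. \endproof

\ms

\emph{Proof of Theorem \ref{thm:ex}.} Let $\cal W$ be the free group on
symbols $[f]$, one for each complete $f$. Sending $[f]$ to $\exp f$ maps
$\cal W$ onto a subgroup $\Gamma\subset\Aut(L)$. Each word also defines
an isotopy of $M$, by concatenation of flows.

Let $S\subset{\cal W}$ be finite and let $\delta>0$. The points which are
carried onto the circle $p=\delta$ at some time, by the isotopy of some
word in $S$, form a compact subset of $M$. Choose
$\varepsilon\in(0,\delta/2)$ so that the circle $E=\{p=\varepsilon\}$
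misses this set. Then all these isotopies keep $E$ in a compact subset of
the annulus $0<p<\delta$. Choose $\kappa(p)\in C^\infty_c(0,\delta)$ with
values in $[0,1]$ and equal to $1$ near that subset.

Embed the annulus in the round sphere $\Sigma$ with area form
$dp\wedge d\theta$ and height function
$p\in[2\varepsilon-\delta,\delta]$. Then $E$ is the equator, and
$\alpha<2\delta$. The assignment $[f]\mapsto\exp(\kappa f)$ defines a
homomorphism ${\cal W}\to\HHam(\Sigma)$. For words in $S$, the cutoff
does not affect the motion of points near $E$. Let $\nu_{S,\delta}$ be
the pullback of $\nu$ to $\cal W$. It has defect at most $2D\delta$. We
show next that:

\begin{enumerate}
\item[(a)] If $w\in S$ maps to the identity of $\Aut(L)$, then
$\nu_{S,\delta}(w)$ is within $C_w\delta$ of $2\pi\Z$, where $C_w$
depends only on $w$.
\item[(b)] If $f$ is complete, $u$ is smooth and $[u\circ f]\in S$, then
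\[
\big|\nu_{S,\delta}([u\circ f])-u\big(\nu_{S,\delta}([f])\big)\big|
\leq2D\delta .
\]
\end{enumerate}

In (a), every trajectory of $w$ in $M$ is closed, with
$\int(F\,dt-p\,d\theta)\in2\pi\Z$. Its winding number $d$ about the
puncture, and its Maslov index in the frame
$(\partial_\theta,\partial_p)$, do not depend on the starting point,
because $M$ is connected. Cap the trajectory of a point of $E$ by a disc
in $\Sigma$ which avoids the pole $p=\delta$. The area of the cap is
$\oint p\,d\theta+(\delta-2\varepsilon)d$. The Maslov index relative to
the cap differs from the previous one by a fixed multiple of $d$.
Proposition \ref{prop:eq} now gives (a).

In (b), note first that $u\circ f$ is complete, since its flow is that
of $f$ run at a constant speed on each level set. The functions
$\kappa\,(u\circ f)$ and $u\circ(\kappa f)$ on $\Sigma$ agree near the
trajectories of $E$ under this flow. Hence
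\[
\exp\big(\kappa\,(u\circ f)\big)^{-1}\exp\big(u\circ(\kappa f)\big)
\]
is generated by a Hamiltonian supported off the equator, and $\nu$
vanishes on it. Now (b) follows from (N1) and (N4).

Take an ultrafilter on the set of pairs $(S,\delta)$ along which $S$
exhausts $\cal W$ and $\delta\to0$. Define
\[
\chi(w)=\lim e^{i\nu_{S,\delta}(w)},\qquad
Z(f)=\lim\nu_{S,\delta}([f]),
\]
the latter for bounded complete $f$. The defects tend to zero, so $\chi$
is a character of $\cal W$. By (a) it descends to $\Gamma$. By (N4), $Z$
is homogeneous, $|Z(f)|\leq\sup|f|$, and $\chi(\exp tf)=e^{itZ(f)}$.
Since $\chi$ is a character, the last formula shows that $Z$ is additive
on commuting functions. Finally (b) gives
\[
\chi(\exp f)=Z(\cos f)+iZ(\sin f)
\]
for every complete $f$, bounded or not.

Let $f_j$ be complete and commuting, and let $c_j\in{\mathbb C}$. The
functions $\cos f_j$ and $\sin f_j$ are bounded, complete and commuting,
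and so are their real linear combinations. Multiplying all the $c_j$ by
one phase, we may assume that $\sum c_j\chi(\exp f_j)\geq0$. Then
\[
\sum_jc_j\,\chi(\exp f_j)
=Z\Big(\mathrm{Re}\sum_jc_je^{if_j}\Big)
\leq\sup_M\Big|\sum_jc_je^{if_j}\Big| ,
\]
which is (\ref{eq:sou}). Extending $\chi$ by zero outside $\Gamma$ gives
a positive definite function on $\Aut(L)$, and this is the required
state. \endproof

\ms

Thus $\R^2$ has no quantum state, while removing one point creates one.
This state is of no use for physics, since it ignores all compactly
supported observables, as Theorem \ref{thm:sou} says it must. We have not
determined exactly which noncompact manifolds carry quantum states.

\ms

The hypotheses of Theorem \ref{thm:kms} cannot be relaxed in the obvious
ways. In part (a), exponential moments cannot be replaced by polynomial
ones: for compact $M$, the smooth sections of a prequantum line bundle
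form an invariant domain on which all moments of the energy are finite.
In part (b), some continuity is needed, since the regular representation
of the discrete group $G$ generates a finite von Neumann algebra.

The proof of Proposition \ref{prop:key} uses little symplectic geometry.
It needs a simple group of diffeomorphisms, normalized by the flow,
which contains noncommuting elements supported in any ball and an element
$k$ reversing the flow in a flow box. In dimension at least two, a
cut-off half-turn in a coordinate plane reverses the flow. So Theorems
\ref{thm:pos} and \ref{thm:kms} also hold for the identity component of
the compactly supported diffeomorphism group of a connected manifold of
dimension at least two, which is simple by Thurston's theorem
\cite{Ba2}. This removes the smoothness hypothesis from the positive
energy and KMS cases of \cite{JN}. On the circle no
orientation-preserving map reverses a flow, and the positive energy
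representations of the Virasoro group show that the conclusion fails
there.

Our results concern representations of groups containing compactly
supported transformations. They say nothing about prequantizations which
are not integrable, or about the polynomial algebras $P(\fb)$ by
themselves, so they do not contain Theorem \ref{thm:old}. Some
restriction of this kind is necessary. By the Jung--van der Kulk theorem,
the group of polynomial symplectomorphisms of $\R^2$ is the amalgamated
product of its affine and triangular subgroups. These act projectively
on $L^2(\R)$ in the usual way, and the two actions agree on the
intersection. Hence the whole group acts projectively, and the harmonic
oscillator has positive energy.


\begin{thebibliography}{GGG}

\bibitem[Av]{Av} A. Avez, Repr\'esentation de l'alg\`ebre de Lie des
symplectomorphismes par des op\'erateurs born\'es, {\sl C. R. Acad. Sci.
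Paris S\'er. A} {\bf 279} (1974), 785--787.

\bibitem[Ba1]{Ba1} A. Banyaga, Sur la structure du groupe des
diff\'eomorphismes qui pr\'eservent une forme symplectique,
{\sl Comment. Math. Helv.} {\bf 53} (1978), 174--227.

\bibitem[Ba2]{Ba2} A. Banyaga, {\sl The Structure of Classical
Diffeomorphism Groups}, Kluwer, 1997.

\bibitem[BEP]{BEP} P. Biran, M. Entov and L. Polterovich, Calabi
quasimorphisms for the symplectic ball, {\sl Commun. Contemp. Math.}
{\bf 6} (2004), 793--802.

\bibitem[Bo]{Bo} H.-J. Borchers, A remark on a theorem of B. Misra,
{\sl Comm. Math. Phys.} {\bf 4} (1967), 315--323.

\bibitem[BR]{BR} O. Bratteli and D. W. Robinson, {\sl Operator Algebras
and Quantum Statistical Mechanics 2}, 2nd ed., Springer, 1997.

\bibitem[CG+]{CG} D. Cristofaro-Gardiner, V. Humili\`ere, C. Y. Mak,
S. Seyfaddini and I. Smith, Quantitative Heegaard Floer cohomology and
the Calabi invariant, {\sl Forum Math. Pi} {\bf 10} (2022), e27.

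\bibitem[EP]{EP} M. Entov and L. Polterovich, Calabi quasimorphism and
quantum homology, {\sl Int. Math. Res. Not.} (2003), 1635--1676.

\bibitem[GM]{GM} V. L. Ginzburg and R. Montgomery, Geometric quantization
and no-go theorems, {\sl Banach Center Publ.} {\bf 51} (2000), 69--77.

\bibitem[Go]{Go} M. J. Gotay, Obstructions to quantization, in
{\sl Mechanics: From Theory to Computation}, Springer, 2000, 171--216;
arXiv:math-ph/9809011.

\bibitem[GGG]{GGG} M. J. Gotay, J. Grabowski and H. B. Grundling, An
obstruction to quantizing compact symplectic manifolds, {\sl Proc. Amer.
Math. Soc.} {\bf 128} (2000), 237--243.

\bibitem[JN]{JN} B. Janssens and M. Niestijl, Generalized positive energy
representations of the group of compactly supported diffeomorphisms,
arXiv:2404.06110.

\bibitem[JV]{JV} B. Janssens and C. Vizman, Universal central extension
of the Lie algebra of Hamiltonian vector fields, arXiv:1506.00692.

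\bibitem[Mi]{Mi} J. Milnor, {\sl Introduction to Algebraic $K$-Theory},
Princeton Univ. Press, 1971.

\bibitem[Po]{Po} L. Polterovich, Hamiltonian loops and Arnold's
principle, in {\sl Topics in Singularity Theory}, Amer. Math. Soc.
Transl. Ser. 2, {\bf 180} (1997), 181--187.

\bibitem[PR]{PR} L. Polterovich and D. Rosen, {\sl Function Theory on
Symplectic Manifolds}, Amer. Math. Soc., 2014.

\bibitem[So1]{So1} J.-M. Souriau, Quantification g\'eom\'etrique, in
{\sl Physique quantique et g\'eom\'etrie}, Travaux en Cours {\bf 32},
Hermann, 1988, 141--193.

\bibitem[So2]{So2} J.-M. Souriau, Des principes g\'eom\'etriques pour la
m\'ecanique quantique, {\sl Atti Accad. Sci. Torino} {\bf 124}, Suppl.
(1990), 269--306.

\bibitem[Zi]{Zi} F. Ziegler, Localized quantum states, arXiv preprint,
2013. See also his thesis, {\sl M\'ethode des orbites et
repr\'esentations quantiques}, arXiv:1011.5056.

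\end{thebibliography}

\end{document}
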